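\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newcommand{\ve}{\varepsilon}
\newcommand{\Ca}{{\rm Ca}}
\newcommand{\id}{{\rm id}}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\bn}{\mathbf n}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title{Steady states at all capillary numbers and their stability for a very viscous drop in shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G.~I.~Taylor observed in 1934 that a drop much more viscous than the surrounding liquid keeps a steady, nearly round shape in simple shear, however strong the shear is. We prove that these steady states exist in the full three-dimensional two-phase Stokes free boundary problem. Above a fixed viscosity ratio $\lambda_0$, the branch of steady drops that starts at the sphere continues to every capillary number $\Ca$, and it obeys the Taylor--Cox deformation law uniformly in $\Ca$. The same holds in every planar linear flow with nonzero vorticity. We then show that for viscosity ratio $\lambda\ge\lambda_0$ and $\Ca\le c\lambda$ the steady drop is nonlinearly stable and attracts the initially spherical drop. In two dimensions we prove nonlinear stability for every $\Ca$.
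\end{abstract}

\section{Introduction}

An emulsion is made by shearing one liquid in another until its drops break. At zero Reynolds number the fate of a drop in a given flow depends on two numbers: the ratio $\lambda$ of its viscosity to that of the ambient liquid, and the capillary number $\Ca$, which compares viscous stress with surface tension. As $\Ca$ increases from zero the drop passes through a branch of steady shapes. The value of $\Ca$ at which the branch ends is called critical, see the reviews \cite{Ral84,Sto94}.

Taylor \cite{Tay34} found that simple shear does not break a very viscous drop at all. Its deformation saturates near $5/(4\lambda)$. Later experiments show that the critical capillary number becomes infinite near $\lambda=4$ \cite{Gra82}, and that other planar flows with vorticity behave similarly \cite{BL86}. The accepted explanation is that the drop rotates faster than it deforms. It rests on truncated expansions about the sphere, due to Taylor, Cox \cite{Cox69}, Barth\`es-Biesel and Acrivos \cite{BA73}, and Rallison \cite{Ral80}. These are the closest predecessors of our work. Without surface tension there are also exact elliptical solutions \cite{BK77}.

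The rigorous results known to us concern other regimes. Relaxation to a sphere without ambient flow is treated in \cite{GP97,FR02,PS16}, and steadily falling drops with a small density difference are constructed in \cite{EKS23}. Stability for arbitrarily small surface tension is known for Hele-Shaw and Muskat bubbles \cite{YT,GGPS}, where the reference state is a circle or a small perturbation of one. To our knowledge it has not been proved, for any viscosity ratio, that a sheared drop has a steady state at every capillary number.

We prove this for all sufficiently large $\lambda$. The difficulty is the order of the quantifiers: $\lambda$ is fixed first, and $\Ca$ is then arbitrary. To leading order the drop simply rotates, so all deformations that are axisymmetric about the vorticity are neutral. Only surface tension restores them, at a rate of order $1/(\lambda\Ca)$. The error of a truncated expansion in $1/\lambda$ is divided by this rate, and a priori it is out of control as $\Ca\to\infty$. In addition, the straining part of the flow costs one derivative, which rotation does not recover.

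Our treatment of shifts and dilations follows the approach of Berlyand and Rybalko \cite{BR19} to a free boundary model of cell motility. Their linearized operator is degenerate and no Lyapunov function is available, so they match each neutral mode with an invariance of the nonlinear problem. A moving frame with unknown velocity removes shifts, and a conservation law controls the remaining mode. Our problem has an infinite-dimensional kernel. Shifts and dilations are handled by a moving frame and by conservation of volume. Neutral tangential modes are traded for an unknown velocity field along the interface. For the axisymmetric deformations we use the fact that a reflection reverses the ambient flow. It implies that their forcing is itself of the size of surface tension, which cancels the small divisor.

Several other ideas are borrowed. Solving for an embedding together with a correction to the vector field on it, and combining this with reversibility, goes back to Moser \cite{Mos67}. The selection of a steady state by a vanishing dissipation is as in Prandtl--Batchelor theory \cite{Bat56}. Our tangential gauge is a version of DeTurck's \cite{DeT83}. The stability proofs use a normal form correction in the spirit of \cite{Sha85} and Friedrichs' method of similar operators \cite{Fri65}.

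Section \ref{s:model} states the problem. Section \ref{s:lin} describes the flow near a spherical drop uniformly in $\lambda$. The main result, existence for all $\Ca$, is Theorem \ref{t:exist} in Section \ref{s:exist}. Theorem \ref{t:stab} in Section \ref{s:stab} gives nonlinear stability for $\Ca\le c\lambda$, and Theorem \ref{t:2d} in Section \ref{s:2d} removes this restriction in two dimensions. We do not decide stability in three dimensions for $\Ca\gg\lambda$, and our threshold $\lambda_0$ is not explicit.

\section{The model}\label{s:model}

The drop occupies a domain $\Omega(t)\subset\mathbb R^d$ with boundary $\Gamma(t)$. The case of main interest is $d=3$. We also allow $d=2$, where third components are omitted. The ambient flow is
\[
u_\infty=Jx+Ex,\qquad Jx=(-x_2,x_1,0),\qquad Ex=\alpha(x_2,x_1,0),\qquad \alpha\in\mathbb R .
\]
Simple shear is $\alpha=1$. Every incompressible planar linear flow with nonzero vorticity has this form for suitable axes and a suitable unit of time.

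We choose the other units so that the drop has viscosity $1$ and the volume of the unit ball $B_1$. The ambient viscosity and the surface tension then equal
\[
\ve=\frac1\lambda,\qquad \gamma=\frac{2}{\lambda\,\Ca},
\]
where $\Ca$ is the product of ambient viscosity, vorticity and drop radius, divided by surface tension. Let $T=\nabla u+\nabla u^{\top}-pI$, the pressure in each fluid being divided by its viscosity. The problem is
\begin{gather}
\dv T=0,\quad \dv u=0\quad\text{in }\mathbb R^d\setminus\Gamma(t),\label{m1}\\
u^-=u^+,\quad (T^--\ve T^+)\nu=-\gamma\kappa\nu\quad\text{on }\Gamma(t),\label{m2}\\
\nabla(u-u_\infty),\ p\in L^2(\mathbb R^d),\qquad u-u_\infty\to0\quad\text{as }|x|\to\infty,\label{m3}\\
V_\nu=u\cdot\nu\quad\text{on }\Gamma(t).\label{m4}
\end{gather}
Here $-$ and $+$ denote inner and outer traces, $\nu$ is the outer normal, $\kappa$ is the sum of the principal curvatures, and $V_\nu$ is the normal velocity of $\Gamma$. The domain determines $u$ through \eqref{m1}--\eqref{m3}. It is a \emph{steady state} if $u\cdot\nu=0$ on $\Gamma$.

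\begin{rem}\label{r:inv}
The ambient flow does work on the drop, so the area of $\Gamma$ is not a Lyapunov function. Three invariance properties remain.
\begin{itemize}
\item[(i)] The volume is conserved, since $\int_\Gamma u\cdot\nu=0$.
\item[(ii)] Shifting $\Omega$ by $x_0$ shifts $u$ and adds the constant $u_\infty(x_0)$ to it. Thus the shape, taken modulo shifts, evolves autonomously, and additive constants in $u$ do not affect it.
\item[(iii)] The reflection $\rho:x_2\mapsto-x_2$ satisfies $\rho J\rho=-J$ and $\rho E\rho=-E$.
\end{itemize}
\end{rem}

We write $S=\partial B_1$, $\omega$ for a point of $S$, $\partial_\varphi=J\omega\cdot\nabla$, and $\|\cdot\|_\sigma$ for the norm of $H^\sigma(S)$. Constants $c,C>0$, and those implicit in $\lesssim$, may depend on $\alpha$ and on Sobolev indices. They never depend on $\ve$ or $\gamma$.

\section{Linearization around the spherical drop}\label{s:lin}

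Let $\Gamma=X(S)$ with $X=\id+\xi$, and define $\bn$ by $\nu\,d\Gamma=\bn\,d\omega$. A matrix $Q\in O(d)$ acts on vector fields on $S$ by $(Q^*\xi)(\omega)=Q^{-1}\xi(Q\omega)$. In the next lemma $E$ may be any symmetric traceless matrix.

\begin{lem}\label{l:flow}
Let $\sigma\ge3$. There are $r>0$ and a bounded holomorphic $O(d)$-equivariant family of operators $\mathcal R(X,\ve):H^{\sigma-1}\to H^\sigma$, defined for complex $\xi,\ve$ with $\|\xi\|_\sigma<r$, $|\ve|<r$, such that the following holds. For real $\xi\in H^{\sigma+1}$ and $\ve>0$ the solution of \eqref{m1}--\eqref{m3} satisfies, up to an additive constant,
\begin{equation}\label{ab}
u\circ X=JX+a+\gamma b,\qquad a=EX-2(1-\ve)\mathcal R[E\bn],\qquad b=-\mathcal R[(\kappa-d+1)\bn].
\end{equation}
Moreover,
\begin{equation}\label{rigid}
a(X,\ve)=U(X)+\Theta(X)X+\ve a_1(X,\ve),
\end{equation}
where the vector $U$, the skew matrix $\Theta$ and the field $a_1\in H^\sigma$ are bounded and holomorphic on the same set.
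\end{lem}

\begin{proof}
The disturbance $w=u-u_\infty$ solves the Stokes equations with stress jump $g=-2(1-\ve)E\bn-\gamma\kappa\bn$. This load has zero total force and torque, and so does the inner traction. Hence so does the outer traction. Subtracting a constant from $\kappa$ changes only the inner pressure.

Extend $X$ to $\Phi=\id+{\rm Ext}\,\xi$, where ${\rm Ext}:H^\sigma(S)\to H^{\sigma+1/2}(\mathbb R^d)$ is equivariant, independent of $\sigma$, and has values supported near $S$. Pull $w,p$ back by $\Phi$, keeping their names, and let $\widetilde T$ be the pulled back stress multiplied by ${\rm cof}\,\nabla\Phi$. Then $\widetilde T=T(w,p)+F$ and $\dv w=h$. Here $F,h$ are linear in $(\nabla w,p)$, with coefficients that are analytic in $\nabla\Phi$ and vanish at $\nabla\Phi=I$.

For arbitrary $g\in H^{\sigma-1}$ we seek a continuous $w$ with $(\nabla w,p)\in H^{\sigma-1/2}(\mathbb R^d\setminus S)$, and an infinitesimal rigid motion $\ell$, such that
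\begin{equation}\label{aug}
\begin{gathered}
\dv\widetilde T=0,\quad \dv w=h\quad\text{off }S,\qquad
\widetilde T^-\omega=g+\ve\widetilde T^+\omega+\ell(\omega)\quad\text{on }S,\\
\int_S\widetilde T^+\omega=0,\qquad
\int_S\omega\wedge\widetilde T^+\omega=-\int_S\xi\wedge\widetilde T^+\omega,\qquad \int_Sw=0 .
\end{gathered}
\end{equation}
First regard $F$, $h$, $\ve\widetilde T^+\omega$ and the torque on the right as given. We use two classical facts, with the corresponding elliptic estimates, see \cite[Ch.~IV]{BF13} and \cite[Ch.~V]{Gal11}.
\begin{itemize}
\item The traction problem in $B_1$ is solvable exactly when the traction has zero force and torque. Its solution is unique up to a rigid motion.
\item The exterior Dirichlet problem has a unique solution with $(\nabla w,p)\in L^2$ and zero total force. For $d=3$ the force condition fixes the limit of $w$ at infinity, and for $d=2$ it is automatic.
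\end{itemize}
The first fact determines $\ell$, and the inner solution up to a rigid motion. The second then determines the outer solution. The last two conditions in \eqref{aug} fix the rigid motion, because a rotating sphere feels a nonzero torque.

Since $H^{\sigma-1/2}$ is an algebra, the terms regarded as given are operators of norm $O(\|\xi\|_\sigma+|\ve|)$ in the unknowns, holomorphic in $(\xi,\ve)$. So a Neumann series solves \eqref{aug} uniquely, and we set $\mathcal Rg=w|_S$. Uniqueness gives equivariance and consistency for different $\sigma$.

Let $X$ be real and let $g$ have zero force and torque on $\Gamma$. Testing the stress condition with rigid motions $\ell'$ gives $\int_S\ell(\omega)\cdot\ell'(X)=0$ for all $\ell'$. Hence $\ell=0$, which proves \eqref{ab}.

For $\ve=0$ and $g=-2E\bn$ the inner solution is $-Ex$ plus a rigid motion. Thus $a(X,0)=U+\Theta X$ for real $X$. One recovers $(U,\Theta)$ from $a(X,0)$ by testing with rigid motions, so they extend holomorphically and the identity persists. Finally put $a_1=(a(X,\ve)-a(X,0))/\ve$.
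\end{proof}

The map $a$ is linear in $E$ and jointly equivariant in $(X,E)$. By Remark \ref{r:inv}(iii),
\begin{equation}\label{rev}
a_1(\rho^*X,\ve)=-\rho^*a_1(X,\ve),\qquad \Theta(\rho^*X)=-\rho\,\Theta(X)\rho .
\end{equation}

At the sphere we use the classical explicit solutions, see \cite{Cox69,Ral80,BK77,GP97}. The response to strain is $a(\id,\ve)=\frac{(d+2)\ve}{2+d\ve}E\omega$. Therefore
\begin{equation}\label{sphere}
\Theta(\id)=0,\qquad a_1(\id,\ve)=\frac{d+2}{2+d\ve}E\omega,\qquad b(\id,\ve)=0 .
\end{equation}
Let $f=\xi\cdot\omega=\sum f_n$ be expanded in spherical harmonics. For $\ve=0$ the normal velocity due to surface tension is that of a free viscous drop:
\begin{equation}\label{rates}
\omega\cdot b'(\id,0)\xi=-\sum_{n\ge2}\Lambda_nf_n,\qquad
\Lambda_n=\frac{n(n+2)(2n+1)}{2(2n^2+4n+3)}\ \ (d=3),\qquad \Lambda_n=\frac n2\ \ (d=2).
\end{equation}
A prime on a map always denotes the derivative with respect to the shape. We put $\Lambda_0=\Lambda_1=1$ and $\Lambda f=\sum_{n\ge0}\Lambda_nf_n$. Note that $\Lambda_n$ is comparable to $1+n$.

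\begin{rem}
On degrees $n\geq2$ the leading order equation for the shape is
\[
\partial_tf+\partial_\varphi f+\gamma\Lambda f=\ve\,\frac{d+2}2\,\omega\cdot E\omega .
\]
For $d=3$ the operator $(\partial_\varphi+\gamma\Lambda)^{-1}$ has norm of order $1/\gamma$ on axisymmetric functions. A direct use of the implicit function theorem therefore gives a threshold for $\lambda$ that depends on $\Ca$.
\end{rem}

\section{Existence of steady states for all capillary numbers}\label{s:exist}

\begin{thm}[steady drops at every capillary number]\label{t:exist}
Let $d\in\{2,3\}$, $\alpha\in\mathbb R$, and let $j\ge4$ be an integer. There is $\lambda_0=\lambda_0(\alpha,j)$ such that for every $\lambda\ge\lambda_0$ and every $\Ca\in(0,\infty)$ problem \eqref{m1}--\eqref{m4} has a centrally symmetric steady state
$\Omega_*=\{r\omega:0\le r<R_*(\omega)\}$
of volume $|B_1|$. It satisfies
\begin{gather}
\Bigl\|R_*-1-(d+2)\alpha\ve\,\frac{\omega_2^2-\omega_1^2+\gamma\Lambda_2\,\omega_1\omega_2}{4+\gamma^2\Lambda_2^2}\Bigr\|_{C^j}\le\frac{C\ve^2}{1+\gamma},\label{cox}\\
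\|R_*-R_*\circ\rho\|_{C^j}\le C\ve\gamma .\label{oddpart}
\end{gather}
Its boundary has a parametrization that is real analytic in $\Ca\in(0,\infty)$ and tends to the identity as $\Ca\to0$.
\end{thm}

\begin{rem}
For $d=3$ and $\alpha=1$, \eqref{cox} gives Taylor's deformation parameter
\[
\frac{\max R_*-\min R_*}{\max R_*+\min R_*}
=\frac{5}{4\lambda}\Bigl(1+\Bigl(\frac{20}{19\lambda\Ca}\Bigr)^2\Bigr)^{-1/2}\bigl(1+O(\lambda^{-1})\bigr)
\]
uniformly in $\Ca$. This is the large $\lambda$ form of the law of \cite{Cox69}. It joins the two limits $19\Ca/16$ and $5/(4\lambda)$ of \cite{Tay34}.
\end{rem}

\begin{proof}
Put $k=j+3$. All vector fields in this proof are taken invariant under $Q^*$ for $Q=-I$ and for the half-turn $Q=e^{\pi J}$. Both matrices commute with $J$ and $E$, so $a$ and $b$ preserve this class. In this class $U=0$, $\Theta(X)=\vartheta(X)J$ with a scalar $\vartheta$, and $f_1=0$. The additive constant in \eqref{ab} vanishes too. We call a field \emph{even} if $\rho^*\xi=\xi$ and \emph{odd} if $\rho^*\xi=-\xi$, and write $\xi=\xi_e+\xi_o$.

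The operator $\cT\xi=\partial_\varphi\xi-J\xi$ generates the $2\pi$-periodic unitary group $(e^{tJ})^*$. It exchanges even and odd fields, and $\cT\id=0$. Let $\Pi$ be the average over this group, and let $\Pi_{\rm t}\xi$ be the tangential part of $\Pi\xi$. The normal part of $\Pi\xi$ is an axisymmetric function times $\omega$, so it is even.

Extend $\Lambda$ to vector fields by letting it act as $f\omega\mapsto(\Lambda f)\omega$ on normal fields and as $(1+\nabla^*\nabla)^{1/2}$ on tangent fields. It is positive and commutes with $\cT$, $\rho^*$ and $\Pi_{\rm t}$. In this proof we use the equivalent norms $\|\xi\|_\sigma=\|\Lambda^\sigma\xi\|_{L^2}$.

\smallskip
\emph{Step 1. The equation.} The surface $X(S)$ is steady if $u\circ X$ is the image under $dX$ of a tangent field on $S$. We are free to choose this field. Let $\tau\xi$ be the tangential part of $b'(\id,0)\xi+\Lambda\xi$. Let
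\[
\mathcal V(X)=\frac1{|S|}\Bigl(\frac1d\int_SX\cdot\bn-|B_1|\Bigr)
\]
be the normalized excess volume, so that $\mathcal V'(\id)\xi=f_0$. We look for $\xi$ with $\Pi_{\rm t}\xi=0$ and a field $\zeta=\Pi_{\rm t}\zeta$ such that
\begin{equation}\label{main}
JX+a+\gamma b-\gamma\mathcal V(X)\,\omega=dX\bigl[(1+\vartheta(X))J\omega+\zeta+\gamma\tau\xi\bigr].
\end{equation}
Multiply \eqref{main} by $\bn$ and integrate. Remark \ref{r:inv}(i) gives $\gamma\mathcal V(X)\int_S\omega\cdot\bn=0$. Hence every small real solution has $\mathcal V=0$, and it is a steady state of the required volume.

We have $dX[J\omega]=\partial_\varphi X$ and $dX[\zeta]=\zeta+d\xi[\zeta]$. By \eqref{rigid}, equation \eqref{main} becomes
\begin{equation}\label{fix}
\mathcal L(\xi,\zeta):=\cT\xi+\gamma\Lambda\xi+\zeta
=\ve a_1(X,\ve)-\vartheta(X)\cT\xi-d\xi[\zeta]+\gamma\mathcal Q(\xi,\ve)=:\mathcal N(\xi,\zeta),
\end{equation}
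where $\mathcal Q=b-\mathcal V\omega-dX[\tau\xi]+\Lambda\xi$. The map $\mathcal Q$ is bounded and holomorphic from a ball of $H^{k+1}\times\mathbb C$ to $H^k$. By \eqref{sphere}, \eqref{rates} and the choice of $\tau$, we have $\mathcal Q(0,\ve)=0$ and $\mathcal Q'(0,0)=0$. Therefore
\begin{equation}\label{Q}
\|\mathcal Q'(\xi,\ve)\|_{H^{k+1}\to H^k}\lesssim\ve+\|\xi\|_{k+1}.
\end{equation}

\smallskip
\emph{Step 2. The linear estimate.} Let $\cY$ be $H^k$ with the norm
\[
\|h\|_\cY=\inf\bigl\{\|h^1\|_{k+1}+\gamma^{-1}\|h^2\|_k:\ h=h^1+h^2,\ h^1\text{ odd}\bigr\}.
\]
Let $\cX$ be the space of pairs $(\xi,\zeta)\in H^{k+1}\times H^k$ with $\Pi_{\rm t}\xi=0$ and $\Pi_{\rm t}\zeta=\zeta$, with the norm
\[
\|(\xi,\zeta)\|_\cX=\|\xi\|_{k+1}+\gamma^{-1}\|\xi_o\|_k+\|\cT\xi\|_\cY+\|\zeta\|_\cY .
\]
For each fixed $\gamma$ these norms are equivalent to the usual ones.

\begin{lem}\label{l:lin}
The operator $\mathcal L:\cX\to\cY$ is invertible, and $\|\mathcal L^{-1}\|\le C$ for all $\gamma>0$.
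\end{lem}

\begin{proof}
The unique solution of $\mathcal L(\xi,\zeta)=h$ is $\zeta=\Pi_{\rm t}h$, $\xi=(\cT+\gamma\Lambda)^{-1}(h-\zeta)$. The projection $\Pi_{\rm t}$ is orthogonal in each $H^\sigma$ and preserves parity. So $\|\zeta\|_\cY\le\|h\|_\cY$, and we may assume $h=h^1+h^2$ with $h^1$ odd and $\Pi_{\rm t}h^1=\Pi_{\rm t}h^2=0$. Put $\xi^i=(\cT+\gamma\Lambda)^{-1}h^i$. On a joint eigenspace we have $\cT=im$ and $\Lambda=l$, with $m\in\mathbb Z$ and $l>0$.

The field $\Pi h^1$ is odd. It is also normal, hence even. So it vanishes, and only $m\ne0$ occurs in $h^1$. Consequently
\[
\|\xi^1\|_{k+1}\le\|h^1\|_{k+1},\qquad
\xi^1_o=\gamma\Lambda(\gamma^2\Lambda^2-\cT^2)^{-1}h^1,\qquad
\|\xi^1_o\|_k\le\gamma\|h^1\|_{k+1}.
\]
For $h^2$, the bound $|im+\gamma l|\ge\gamma l$ gives $\|\xi^2\|_{k+1}\le\gamma^{-1}\|h^2\|_k$. Since $\Pi\xi^2$ is normal, hence even,
\[
\|\xi^2_o\|_k\le\|(1-\Pi)\xi^2\|_k\le\|h^2\|_k .
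\]
Finally, $\cT\xi=h-\gamma\Lambda\xi$ and $\|\gamma\Lambda\xi\|_\cY\le\|\xi\|_{k+1}$.
\end{proof}

\emph{Step 3. The nonlinear terms.} We claim that $\mathcal N:\cX\to\cY$ has Lipschitz constant at most $C(\ve+r)$ on the ball of radius $r$, for $\ve$ and $r$ below a threshold independent of $\gamma$. For $\gamma\mathcal Q$ this follows from \eqref{Q}, since $\|\gamma h\|_\cY\le\|h\|_k$. For $\vartheta\cT\xi$ it holds because the scalar $\vartheta$ is Lipschitz and vanishes at $\id$.

Next consider $a_1$. By Lemma \ref{l:flow} with $\sigma=k+1$, its odd part is bounded in $H^{k+1}$. By \eqref{rev} and Lemma \ref{l:flow} with $\sigma=k$, its even part satisfies
\begin{equation}\label{key}
\|(a_1(X,\ve))_e\|_k=\tfrac12\|a_1(X,\ve)-a_1(\rho^*X,\ve)\|_k\lesssim\|\xi_o\|_k\le\gamma\|(\xi,\zeta)\|_\cX .
\end{equation}
This is where the small divisor cancels. Thus $a_1$ is a holomorphic map from a complex ball of $\cX$ to $\cY$, and both the radius and the bound are independent of $\gamma$. By Cauchy's estimate, $\ve a_1$ has Lipschitz constant $C\ve$ on the half ball.

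It remains to prove the bilinear estimate
\begin{equation}\label{bil}
\|d\xi[\zeta]\|_\cY\lesssim\|\zeta\|_\cY\,\|(\xi,0)\|_\cX .
\end{equation}
Split $\zeta=\zeta^1+\zeta^2$ as in the definition of $\cY$. After applying $\Pi_{\rm t}$ we may assume that both parts are tangent and axisymmetric. The second part is harmless, since $\|d\xi[\zeta^2]\|_k\lesssim\|\zeta^2\|_k\|\xi\|_{k+1}$.

The first part is odd, hence azimuthal: $\zeta^1=\beta J\omega$ with an axisymmetric function $\beta$. Then $d\xi[\zeta^1]=\beta\,\partial_\varphi\xi$. We have $\partial_\varphi\xi=\cT\xi+J\xi_e+J\xi_o$, and $J\xi_e$ is odd. So we can write
\[
\partial_\varphi\xi=g^1+g^2,\qquad g^1\text{ odd},\qquad \|g^1\|_{k+1}+\gamma^{-1}\|g^2\|_k\lesssim\|(\xi,0)\|_\cX .
\]
If $d=2$, then $\beta$ is constant and \eqref{bil} follows.

If $d=3$, invariance under the half-turn makes the vectors $g^1(\pm e_3)$ parallel to $e_3$, and oddness then makes them zero. The field $\partial_\varphi\xi$ vanishes at $\pm e_3$, so $g^2$ vanishes there too. Proposition \ref{p:pole} in the Appendix gives
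\[
\|\beta g^1\|_{k+1}\lesssim\|\zeta^1\|_{k+1}\|g^1\|_{k+1},\qquad
\|\beta g^2\|_{k}\lesssim\|\zeta^1\|_{k}\|g^2\|_{k}.
\]
Since $\beta g^1$ is odd, \eqref{bil} follows, and the claim is proved.

\smallskip
\emph{Step 4. Conclusion.} The field $E\omega$ is smooth and odd, so $\|E\omega\|_\cY\lesssim1/(1+\gamma)$. By \eqref{sphere}, $\|\mathcal N(0)\|_\cY\lesssim\ve/(1+\gamma)$. Fix $r$ small and then take $\ve$ small, both independently of $\gamma$. Then $\mathcal L^{-1}\mathcal N$ is a contraction of the real ball of radius $r$ in $\cX$. Its fixed point satisfies
\begin{equation}\label{size}
\|(\xi,\zeta)\|_\cX\lesssim\frac{\ve}{1+\gamma},\qquad
\Bigl\|(\xi,\zeta)-\ve\frac{d+2}2\mathcal L^{-1}E\omega\Bigr\|_\cX\lesssim\frac{\ve^2}{1+\gamma}.
\end{equation}
Equation \eqref{fix} is analytic in $\gamma$, and $\mathcal L-\mathcal N'$ is invertible at the fixed point. The implicit function theorem and uniqueness in the ball give analytic dependence on $\gamma\in(0,\infty)$.

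The normal component of $\mathcal L^{-1}E\omega$ is
\[
(\partial_\varphi+\gamma\Lambda_2)^{-1}(2\alpha\omega_1\omega_2)=2\alpha\,\frac{\omega_2^2-\omega_1^2+\gamma\Lambda_2\omega_1\omega_2}{4+\gamma^2\Lambda_2^2}.
\]
The radial function of $X(S)$ is $R_*=|X|\circ(X/|X|)^{-1}$. It obeys $\|R_*-1-\xi\cdot\omega\|_{C^j}\lesssim\|\xi\|_{C^{j+1}}^2$, and the map $\xi\mapsto R_*$ is Lipschitz from a small ball of $C^{j+1}$ to $C^j$. Since $H^k\subset C^{j+1}$, \eqref{cox} follows from \eqref{size}. The radial function of $\rho^*X$ is $R_*\circ\rho$, so \eqref{oddpart} follows from $\|\xi_o\|_k\lesssim\ve\gamma$.
\end{proof}

\section{Nonlinear stability of steady states}\label{s:stab}

From now on no symmetry is imposed on the drop. Write
\[
\Omega(t)=x_0(t)+\{r\omega:0\le r<R(\omega,t)\},\qquad q=\frac{R^d-1}{d},\qquad X=R\omega .
\]
Then $\bn=R^{d-1}\omega-\nabla q/R$, and \eqref{m4} reads $\partial_tq=(u-\dot x_0)\cdot\bn$.

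As in \cite{BR19}, two invariances remove the two neutral degrees. Conservation of volume says exactly that $q$ has no component of degree $0$. We choose $x_0$ so that $q$ has no component of degree $1$, which is possible near the ball by the implicit function theorem. Thus $q$ belongs to $H^4_\circ$, where $H^\sigma_\circ\subset H^\sigma$ is spanned by the harmonics of degree at least two. We use the inner products $\langle f,g\rangle_\sigma=\int_Sf(1-\Delta)^\sigma g$.

For a function $f$ let $P_qf=f-W\cdot\bn$, where $W$ is the constant vector for which $P_qf$ has no component of degree $1$. Note that $\Theta X\cdot\bn=-\Theta\omega\cdot\nabla q$, and that this operator preserves degrees. By Lemma \ref{l:flow} and Remark \ref{r:inv}(ii), the shape satisfies
\begin{equation}\label{evol}
\partial_tq=F(q)+\gamma\,\mathcal C(q),\qquad F(q)=-\partial_\varphi q-\Theta(q)\omega\cdot\nabla q+\ve G(q),
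\end{equation}
where $G=P_q(a_1\cdot\bn)$ and $\mathcal C=P_q(b\cdot\bn)$. The center $x_0$ is then found from a linear ordinary differential equation. The formula for $\bn$ shows that
\begin{equation}\label{transport}
G(q)=G_0(q)-G_1(q)\cdot\nabla q,
\end{equation}
where $G_0$ and the tangent field $G_1$ are bounded and holomorphic from a ball of $H^\sigma$ to $H^\sigma$, for each $\sigma\ge3$.

We need tame estimates. For complex $q$ with $\|q\|_4$ small, Lemma \ref{l:flow} with $\sigma=3$ and $\sigma=7/2$ shows that $a_1$, $b$ and $\bn$ are $O(1)$ in $L^\infty$ and $O(1+\|q\|_{9/2})$ in $H^{7/2}$. By the product inequality, each of the maps $M=F,G,\mathcal C$ obeys $\|M(q)\|_{7/2}\lesssim1+\|q\|_{9/2}$. Apply Cauchy's estimate to $M(q+z_1h_1+z_2h_2)$ on $|z_i|\le c/\|h_i\|_4$. On a smaller ball this gives
\begin{equation}\label{second}
\|M''(q)[h_1,h_2]\|_{7/2}\lesssim\|h_1\|_4\|h_2\|_{9/2}+\|h_1\|_{9/2}\|h_2\|_4+\|q\|_{9/2}\|h_1\|_4\|h_2\|_4 .
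\end{equation}
Let $M_{\rm lin}$ denote $M'(0)$ at $\ve=0$. By \eqref{rates}, $\mathcal C_{\rm lin}=-\Lambda$ on $H^{9/2}_\circ$. From \eqref{second} and holomorphy in $\ve$ we get, for $z=q-\tilde q$,
\begin{equation}\label{tame}
\|M(q)-M(\tilde q)-M_{\rm lin}z\|_{7/2}\lesssim(\ve+\|q\|_4+\|\tilde q\|_4)\|z\|_{9/2}+(\|q\|_{9/2}+\|\tilde q\|_{9/2})\|z\|_4 .
\end{equation}

\begin{lem}[local solvability]\label{l:local}
There is $r>0$ such that for $0<\ve<r$, any $\gamma>0$, and $q(0)\in H^4_\circ$ with $\|q(0)\|_4<r$, equation \eqref{evol} has a unique local solution in $C_tH^4_\circ\cap L^2_tH^{9/2}\cap H^1_tH^{7/2}$. It can be continued as long as $\|q\|_4\le r/2$.
\end{lem}

\begin{proof}
For a tangent field $V$, the Leibniz rule and integration by parts give $|\langle V\cdot\nabla z,z\rangle_4|\lesssim\|V\|_4\|z\|_4^2$. Combine this with \eqref{transport}, and use \eqref{tame} for $\mathcal C$ with $\tilde q=0$. The Galerkin approximations in spherical harmonics then satisfy
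\[
\frac d{dt}\|q\|_4^2+c\gamma\|q\|_{9/2}^2\le C\qquad\text{while }\|q\|_4<r .
\]
So they are bounded in the stated class on an interval whose length depends only on $r-\|q(0)\|_4$. By the Aubin--Lions lemma a subsequence converges in $L^2_tH^4$. The limit is a solution, because $F$ and $\mathcal C$ are Lipschitz from a ball of $H^4$ to $H^3$.

For the difference $z$ of two solutions $q,\tilde q$, the same estimates and Young's inequality give
\[
\frac d{dt}\|z\|_4^2\lesssim(\gamma+\gamma^{-1})(1+\|q\|_{9/2}^2+\|\tilde q\|_{9/2}^2)\|z\|_4^2 .
\]
Gronwall's lemma yields uniqueness.
\end{proof}

Let $q_*=(R_*^d-1)/d$ be the steady state of Theorem \ref{t:exist} with $j=9$. It lies in $H^4_\circ$ by the volume constraint and central symmetry.

\begin{thm}[nonlinear stability]\label{t:stab}
Let $d\in\{2,3\}$ and $\alpha\in\mathbb R$. There are $\lambda_0,c,C>0$ such that if
\[
\lambda\ge\lambda_0,\qquad 0<\Ca\le c\lambda,\qquad q(0)\in H^4_\circ,\qquad \|q(0)\|_4\le\frac c{1+\Ca},
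\]
then the solution of \eqref{evol} exists for all $t\ge0$ and
\begin{equation}\label{decay}
\|q(t)-q_*\|_4\le Ce^{-c\gamma t}\|q(0)-q_*\|_4 .
\end{equation}
In particular, an initially spherical drop never breaks, and its shape converges to $\Omega_*$.
\end{thm}

For $\Ca\gg1$ the strain rate $\ve$ in the drop is much larger than the damping rate $\gamma$. We gain a factor $\ve$ by averaging over the rotation. Let $\mathcal U_th=h\circ e^{tJ}$. For a bounded operator $M$ define the strong integrals
\[
\overline M=\frac1{2\pi}\int_0^{2\pi}\mathcal U_{-t}M\,\mathcal U_t\,dt,\qquad
\mathcal IM=\frac1{2\pi}\int_0^{2\pi}t\,\mathcal U_{-t}M\,\mathcal U_t\,dt .
\]
Integration by parts in $t$ gives
\begin{equation}\label{homol}
[\mathcal IM,\partial_\varphi]=M-\overline M .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:stab}]
Put $h=q-q_*$ and $\delta=\ve+\|h\|_4$. By \eqref{cox}, $\|q_*\|_5\lesssim\ve$ and
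\[
\|q_*-\ve g\|_5\lesssim\ve(\ve+\gamma),\qquad\text{where}\quad g=\frac{(d+2)\alpha(\omega_2^2-\omega_1^2)}{4+\gamma^2\Lambda_2^2}.
\]
Subtract the equation for $q_*$ from \eqref{evol}, and apply \eqref{tame} to $G$ and $\mathcal C$. We obtain
\begin{equation}\label{pert}
\partial_th+\partial_\varphi h+\Theta(q)\omega\cdot\nabla h=\ve Ah-\gamma\Lambda h+e,\qquad \|e\|_{7/2}\lesssim(\ve+\gamma)\delta\|h\|_{9/2},
\end{equation}
where $A=G_{\rm lin}+A_2$ and $A_2h=-(\Theta'(0)h)\omega\cdot\nabla g$.

Let $A_s$ be the symmetric part of $A$ in $H^4_\circ$. By \eqref{transport} and \eqref{sphere}, $A$ is the sum of a derivative along a smooth real vector field and an operator bounded on $H^\sigma$ for $7/2\le\sigma\le9/2$. The symmetric part of such a derivative has order zero. Hence $A_s$ is bounded on $H^\sigma_\circ$ for these $\sigma$, uniformly in $\gamma$.

We show that $\overline{A_s}=0$. Conjugating $G_{\rm lin}$ by $\mathcal U_t$ rotates $E$ in the $(x_1,x_2)$-plane. This operator is linear in $E$, and the rotated matrices have mean zero. So its average vanishes.

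For $A_2$, pair $\Theta'(0)h$ with a skew matrix $\Sigma$. On harmonics of a given degree the result has the form $\int_Sh\,Z(E,\Sigma,\omega)\,d\omega$, where $Z$ is a harmonic of that degree, bilinear in $(E,\Sigma)$ and jointly $O(d)$-invariant. Every such invariant is a multiple of $\omega\cdot E\Sigma\omega$, which has degree two. Therefore $A_2$ annihilates all other degrees, and its range consists of harmonics of degree two.

On the complex harmonics of degree two, $\partial_\varphi$ has simple eigenvalues $im$, with eigenfunctions $Y_m$. Thus $\overline{A_2}Y_m=z_mY_m$ for some numbers $z_m$. Since $A_2$ is real, $z_{-m}=\bar z_m$. By \eqref{rev} and $g\circ\rho=g$, it anticommutes with $h\mapsto h\circ\rho$, so $z_{-m}=-z_m$. Hence the $z_m$ are imaginary and $\overline{A_2}$ is skew. This proves $\overline{A_s}=0$.

Let $B=\mathcal IA_s$. It is symmetric in $H^4_\circ$ and bounded on $H^\sigma_\circ$ for $7/2\le\sigma\le9/2$. By \eqref{homol},
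\begin{equation}\label{cancel}
2\langle Bh,\partial_\varphi h\rangle_4=\langle Ah,h\rangle_4 .
\end{equation}
For small $\ve$ the quantity $\mathcal E=\frac12\|h\|_4^2+\ve\langle Bh,h\rangle_4$ is comparable to $\|h\|_4^2$. Its derivative is $\langle h+2\ve Bh,\partial_th\rangle_4$. Both transport terms in \eqref{pert} generate rotations, so they are orthogonal to $h$. The terms of order $\ve$ cancel by \eqref{cancel}. Since $|\Theta(q)|\lesssim\delta$, we are left with
\begin{align*}
\frac{d\mathcal E}{dt}&=-\gamma\langle\Lambda h,h\rangle_4+\langle h+2\ve Bh,e\rangle_4
+2\ve\langle Bh,\ \ve Ah-\gamma\Lambda h-\Theta(q)\omega\cdot\nabla h\rangle_4\\
&\le-\bigl(c_1\gamma-C_1(\ve+\gamma)\delta\bigr)\|h\|_{9/2}^2 .
\end{align*}

Now $(\ve+\gamma)/\gamma=1+\Ca/2$. Thus $\mathcal E$ decays at a rate proportional to $\gamma$ as long as $(1+\Ca)\delta$ stays below a fixed small constant. Initially,
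\[
(1+\Ca)\delta(0)\lesssim(1+\Ca)(\ve+\|q(0)\|_4)\le\lambda_0^{-1}+2c .
\]
For large $\lambda_0$ and small $c$, the decay of $\mathcal E$ keeps $\delta(t)\lesssim\delta(0)$. A continuity argument and Lemma \ref{l:local} give global existence and \eqref{decay}.
\end{proof}

\section{Nonlinear stability for all capillary numbers in 2D}\label{s:2d}

On the circle every eigenvalue of $\partial_\varphi$ is simple. The argument used above for $A_2$ then applies to the whole linearized operator.

\begin{thm}[stability at every capillary number]\label{t:2d}
Let $d=2$ and $\alpha\in\mathbb R$. There are $\lambda_0,c,C>0$ such that for all $\lambda\ge\lambda_0$ and all $\Ca\in(0,\infty)$ the following holds. If $q(0)\in H^4_\circ$ and $\|q(0)-q_*\|_4\le c\gamma/(1+\gamma)$, then the solution of \eqref{evol} is global and satisfies \eqref{decay}.
\end{thm}

\begin{proof}
Let $q_e=(q_*+q_*\circ\rho)/2$. By \eqref{oddpart}, $\|q_*-q_e\|_{9/2}\lesssim\ve\gamma$. So \eqref{second} and \eqref{tame} show that $h=q-q_*$ satisfies
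\begin{equation}\label{pert2}
\partial_th=F'(q_e)h-\gamma\Lambda h+e,\qquad \|e\|_{7/2}\lesssim\bigl(\ve\gamma+(1+\gamma)\|h\|_4\bigr)\|h\|_{9/2}.
\end{equation}
Let $\mathfrak B$ be the Banach algebra of real operators bounded on both $H^{7/2}$ and $H^{9/2}$. By \eqref{transport} and $\|q_e\|_9\lesssim\ve$,
\[
F'(q_e)=-V\partial_\varphi+K,\qquad \|V-1\|_9+\|K\|_{\mathfrak B}\lesssim\ve .
\]
By \eqref{rev} this operator anticommutes with the reflection $\varphi\mapsto-\varphi$. Comparing first order parts, we see that the function $V$ is even and that $K$ anticommutes with the reflection.

First we straighten $V$. Let $\psi(\varphi)=v\int_0^\varphi d\varphi'/V(\varphi')$, with the constant $v=1+O(\ve)$ chosen so that $\psi(2\pi)=2\pi$. This is an odd diffeomorphism of the circle, $O(\ve)$-close to the identity in $C^9$. The substitution $h=\tilde h\circ\psi$ turns $F'(q_e)$ into $-v\partial_\varphi+\widetilde K$, where $\widetilde K$ has the same properties as $K$.

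The substitution changes $\Lambda$ by $O(\ve)$ as an operator from $H^{9/2}$ to $H^{7/2}$. Indeed, up to a smooth operator of finite rank, $2\Lambda=\mathcal H\partial_\varphi$, where $\mathcal H$ is the Hilbert transform. A change of variable in its cotangent kernel turns $\mathcal H\partial_\varphi$ into $((\psi'\circ\psi^{-1})\mathcal H+\mathcal K)\partial_\varphi$, where the kernel of $\mathcal K$ is $O(\ve)$ in $C^5$.

Next we diagonalize $-v\partial_\varphi+\widetilde K$. Consider operators $Z\in\mathfrak B$ with $\overline Z=0$ that commute with the reflection. For such $Z$ put
\[
N=\overline{\widetilde K(I+Z)},\qquad M=\widetilde K(I+Z)-(I+Z)N .
\]
Then $\overline M=0$, and both $N$ and $M$ anticommute with the reflection. It follows that $\overline{\mathcal IM}=\pi\overline M=0$. The substitution $t\mapsto2\pi-t$ shows that $\mathcal IM$ commutes with the reflection. So $Z\mapsto-\mathcal IM/v$ preserves this class. On its unit ball the map has size and Lipschitz constant $O(\ve)$, and therefore it has a fixed point $Z=O(\ve)$. By \eqref{homol}, $v[Z,\partial_\varphi]+M=0$, that is,
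\[
(-v\partial_\varphi+\widetilde K)(I+Z)=(I+Z)(-v\partial_\varphi+N).
\]
The operator $N$ commutes with rotations, so it is a Fourier multiplier. It is real and anticommutes with the reflection, so its symbol is imaginary. Hence $-v\partial_\varphi+N$ is skew in $H^4$.

The function $z=(I+Z)^{-1}\tilde h$ has norms comparable to those of $h$ in $H^4$ and $H^{9/2}$. It satisfies
\[
\partial_tz=(-v\partial_\varphi+N)z-\gamma\Lambda z+\tilde e,
\]
with $\tilde e$ bounded as in \eqref{pert2}. Therefore
\[
\frac d{dt}\|z\|_4^2\le-\bigl(c_1\gamma-C_1\ve\gamma-C_1(1+\gamma)\|z\|_4\bigr)\|z\|_{9/2}^2 .
\]
For small $\ve$ and $c$, a continuity argument and Lemma \ref{l:local} complete the proof.
\end{proof}

\begin{rem}
For $d=3$ each eigenvalue of $\partial_\varphi$ has infinite multiplicity, and reversibility no longer forces the averaged operator to be skew. This is why Theorem \ref{t:stab} requires $\gamma\gg\ve^2$, although Theorem \ref{t:exist} has no such restriction. Whether the three-dimensional steady drop remains stable for $\Ca\gg\lambda$ is left open.
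\end{rem}

\section*{Appendix}

The angular velocity of an azimuthal field is less regular at the poles than the field itself. The following estimate shows that nothing is lost if the other factor vanishes there.

\begin{prop}\label{p:pole}
Let $d=3$ and let $k\ge3$ be an integer. Let $\beta$ be an axisymmetric function with $\beta J\omega\in H^k(S)$, and let $g\in H^k(S)$ vanish at $\pm e_3$. Then
$\|\beta g\|_k\le C\|\beta J\omega\|_k\|g\|_k$.
\end{prop}

\begin{proof}
By density we may assume that $\beta$ is smooth, and we normalize $\|\beta J\omega\|_k=1$. Away from the poles the claim is the algebra property of $H^k$. Near a pole use the coordinates $y=(\omega_1,\omega_2)$ in a disk $D$ centered at $0$. There $y_1\beta$ and $y_2\beta$ are bounded in $H^k(D)$. With $\chi=\dv(y\beta)$ we have
\[
\beta(y)=\int_0^1t\chi(ty)\,dt,\qquad \|\chi(t\,\cdot)\|_{H^{k-1}(D)}\le t^{-1}\|\chi\|_{H^{k-1}(D)} .
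\]
Hence $\|\beta\|_{H^{k-1}(D)}\le C$. The Leibniz rule applied to $y_i\beta$ then gives $\||y|\nabla^k\beta\|_{L^2(D)}\le C$.

Since $H^{k-1}(D)$ is an algebra, only $\nabla^k(\beta g)$ needs to be estimated. The terms in which some derivative falls on $g$ are bounded in $L^2$ by $C\|\beta\|_{H^{k-1}}\|\nabla g\|_{H^{k-1}}$. The remaining term is $g\nabla^k\beta$. It is bounded in $L^2$ by $C\|g\|_k$, because $|g(y)|\le|y|\,\|\nabla g\|_{L^\infty}\le C|y|\,\|g\|_k$.
\end{proof}

\end{document}
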